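\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newcommand{\fvd}{\mathit{FVD}}
\newcommand{\gch}{\mathit{GCH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Linear-Time and Output-Sensitive Deterministic Algorithms for Geodesic Farthest-Point Voronoi Diagrams in Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geodesic farthest-point Voronoi diagram of $m$ sites in a simple polygon with $n$ vertices can be built in $O(n+m\log m)$ time [Wang, SoCG 2021]. For sites on the polygon boundary, linear time has been attained only with randomization [Barba, SoCG 2019], and the best deterministic bound is $O((n+m)\log\log n)$ [Oh, Barba, and Ahn, SoCG 2016]. We give a deterministic algorithm that takes $O(n+m)$ time for arbitrary sites once their geodesic convex hull is known. In particular, the diagram of the vertices of a simple polygon can be computed deterministically in $O(n)$ time. When the hull is not known, we obtain $O(n+m\log(r+h))$ time, where $r$ is the number of reflex vertices and $h$ is the number of nonempty Voronoi cells. We prove that this bound is tight in all four parameters.
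\end{abstract}

\section{Introduction}

Consider a simple polygon $P$ with $n$ vertices and a set $S$ of $m\ge 2$ points of $P$, the \emph{sites}. Distances are measured along shortest paths inside $P$. The geodesic farthest-point Voronoi diagram groups the points of $P$ into cells according to which site is farthest from them.

Aronov, Fortune, and Wilfong~\cite{AFW} proved that the diagram has size $O(n+m)$ and constructed it in $O(n\log n+m\log m)$ time. Faster algorithms were found by Oh, Barba, and Ahn~\cite{OBA}, by Oh and Ahn~\cite{OA}, and, with randomization, by Barba~\cite{Barba}. Wang~\cite{Wang} then reached $O(n+m\log m)$ deterministic time, which is worst-case optimal as a function of $n$ and $m$.

More is known in the Euclidean plane, where the logarithmic factor is due entirely to the convex hull. Given the hull, the algorithm of Aggarwal, Guibas, Saxe, and Shor~\cite{AGSS} builds the diagram in deterministic linear time. Together with~\cite{KS}, this gives $O(m\log h)$ time for a diagram with $h$ cells. To our knowledge, neither result has had a geodesic counterpart. Wang's sweep uses a priority queue and logarithmic-time geodesic queries even when the hull is known. For sites on the boundary of $P$, the best bounds have been $O((n+m)\log\log n)$ deterministic time~\cite{OBA} and $O(n+m)$ expected time~\cite{Barba}.

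In this paper we settle both questions, under the general position assumption of~\cite{Wang}. Let $r$ be the number of reflex vertices of $P$ and $h$ the number of nonempty cells.
\begin{itemize}
\item Given the geodesic convex hull of $S$, or given sites sorted along the boundary of $P$, the diagram can be computed deterministically in $O(n+m)$ time (Theorem~\ref{thm:linear}).
\item For arbitrary sites, it can be computed deterministically in $O(n+m\log(r+h))$ time (Theorem~\ref{thm:output}). This is never worse than $O(n+m\log m)$, because $n+m\log n=O(n+m\log m)$.
\item The last bound is optimal for algebraic computation trees (Theorem~\ref{thm:lower}). In particular, the direct analogue $O(n+m\log h)$ of the Euclidean bound is unattainable, even for $h=2$.
\end{itemize}

\subsection{Related work}

The geodesic diameter~\cite{HS97} and the geodesic center~\cite{Ahn} of a simple polygon are computable in linear time. Both can be read off the farthest-point diagram of its vertices. Oh~\cite{Oh} computed the nearest-point diagram in $O(n+m\log m)$ time. Aichholzer et al.~\cite{Aich} used polygon simplification to compute either diagram in $O(n+(m+r)\log(m+r))$ time. Brewer and Wang~\cite{BW} recently built an implicit farthest-point diagram in $O(m\log m+m\log^2 n)$ time after linear preprocessing of $P$.

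The technique of~\cite{AGSS} has been extended to certain abstract Voronoi diagrams by Klein and Lingas~\cite{KL} and by Bohler et al.~\cite{BKLL}. These algorithms take linear time when primitive operations on a few sites take constant time, which is not the case for geodesic distances. Oh et al.~\cite{OBA} apply~\cite{KL} with auxiliary distance functions, but only inside the small cells produced by $O(\log\log n)$ rounds of subdivision.

\subsection{Our approach}

Like~\cite{AFW,OBA,Barba,Wang}, we begin with the restriction of the diagram to the boundary of $P$. Our main observation is that the rest of the problem is Euclidean. Let $F$ be the distance to the farthest site. Although $F$ is defined on a polygon that may wind arbitrarily, every tangent plane of $F$ at a point of the Voronoi tree stays below $F$ on the entire tree (Lemma~\ref{lem:key}). Thus, on the tree, $F$ agrees with a convex function on the plane. This function is the maximum of $O(n+m)$ constant-size functions, which can be read off the boundary in their correct cyclic order. The polygon can then be discarded, and no geodesic query is needed.

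We compute this maximum by the two-recursion scheme of Aggarwal et al.~\cite{AGSS}, in a self-contained version that uses only a test on four functions. It selects the easily inserted functions by a counting argument on blocks. It merges by deleting independent sets, an idea from the polyhedral hierarchies of~\cite{DK,Chazelle}. The output-sensitive algorithm uses Chan's method of grouping and guessing~\cite{Chan}. The lower bound rests on Ben-Or's theorem~\cite{BenOr}.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:algo} gives the linear-time algorithm, apart from a Euclidean lemma that is proved in Section~\ref{sec:euclid}. Sections~\ref{sec:output} and~\ref{sec:lower} contain the output-sensitive algorithm and the lower bound.

\section{Preliminaries}\label{sec:pre}

We work in the real RAM with square roots. We write $\pi(p,q)$ for the shortest path from $p$ to $q$ in $P$, and $d(p,q)$ for its length. A locally shortest path in $P$ is a shortest path. The \emph{anchor} of $x$ in $\pi(s,x)$ is the last point at which this path bends, or $s$ if it is straight. If the anchor is $a$, then $d(s,x)=d(s,a)+|x-a|$, and we put $u_s(x)=(x-a)/|x-a|$. Away from $s$ and the vertices of $P$, the function $d(s,\cdot)$ is continuously differentiable with gradient $u_s$. The \emph{shortest path map} of $s$ divides $P$ into $O(n)$ triangles with fixed anchors and can be built in $O(n)$ time~\cite{Chaz91,GHLST}.

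Let $F(x)=\max_{s\in S}d(s,x)$. The \emph{cell} of $s$ is $C(s)=\{x\in P: d(s,x)=F(x)\}$. The diagram $\fvd(S)$ is the set of points with at least two farthest sites. The bisector $B(s,t)$ is the set of points equidistant from $s$ and $t$. The geodesic convex hull $\gch(S)$ is the smallest set that contains $S$ and the shortest path between any two of its points.

As in~\cite{Wang}, we assume \emph{general position}: each vertex of $P$ has distinct distances to the sites, and every point has at most three farthest sites. The second condition is needed only for the algorithms that we cite. We use the following facts~\cite{Aronov,AFW}.
\begin{itemize}
\item $B(s,t)$ is a curve that meets $\partial P$ exactly at its two ends, where $d(s,\cdot)-d(t,\cdot)$ changes sign along $\partial P$.
\item $\fvd(S)$ is a tree made of $O(n+m)$ straight and hyperbolic arcs.
\item Each set $C(s)\cap\partial P$ is connected.
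\end{itemize}
The next two observations are also standard.

\begin{observation}\label{obs:distinct}
If $x$ is equidistant from two sites $s\ne t$, then $u_s(x)\ne u_t(x)$.
\end{observation}
\begin{proof}
Otherwise $\pi(s,x)$ and $\pi(t,x)$ have a common final portion. The point where they merge is equidistant from $s$ and $t$, so it is neither of them. Hence it is a vertex of $P$, contrary to general position.
\end{proof}

\begin{observation}\label{obs:extend}
If $x\in C(s)$ lies on $\pi(s,z)$ and $z\ne x$, then $s$ is the only farthest site of $z$.
\end{observation}
\begin{proof}
For $t\ne s$ we have $d(t,z)\le d(t,x)+d(x,z)\le d(s,z)$. Equality would put $x$ on $\pi(t,z)$ and give $u_t(z)=u_s(z)$, contradicting Observation~\ref{obs:distinct}.
\end{proof}

The linear-time algorithm relies on one earlier result about geodesic computation.

\begin{lemma}[Oh, Barba, and Ahn~\cite{OBA}]\label{lem:boundary}
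Suppose that $\gch(S)$ is given, or that the sites are given in order along $\partial P$. In $O(n+m)$ deterministic time, $\partial P$ can be partitioned into $O(n+m)$ open segments and their endpoints, with each segment $\sigma$ labeled by a triple $(s,a,w)$ as follows. For every $y\in\sigma$, the only farthest site of $y$ is $s$, the anchor of $y$ in $\pi(s,y)$ is $a$, and $w=d(s,a)$.
\end{lemma}

This partition is the \emph{refined} diagram of~\cite{OBA} restricted to $\partial P$. It is computed for vertex sites in Section~3 of that paper, and Sections~6 and~7 reduce boundary sites and interior sites to that case. The $O(n+m)$ bound for the boundary step with a given hull is spelled out in~\cite[Section~3]{Wang}.

\section{Computing $\fvd(S)$ in linear time}\label{sec:algo}

Throughout this section $T=\fvd(S)$. An \emph{arc of directions}, or simply an arc, is a connected subset of the unit circle.

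\subsection{Directions along the tree}

For $x\in T$, let $U(x)=\{u_s(x): x\in C(s)\}$. By Observation~\ref{obs:distinct}, different farthest sites contribute different vectors, so $U(x)$ cuts the circle into at least two open arcs. Near $x$, the function $F$ is a maximum of continuously differentiable functions with gradients $U(x)$. In a direction $e$, those whose gradients are closest to $e$ grow fastest. There are two of them exactly when $e$ is the midpoint of one of the arcs.

By the implicit function theorem, $T$ therefore consists near $x$ of one curve for each arc $J$ whose midpoint $e$ points into $P$. This curve leaves $x$ in direction $e$ along the bisector of the two sites that bound $J$. We call it a \emph{branch} at $x$, and we call $J$ its arc. The derivative of $F$ along the branch is $\cos(|J|/2)$.

If $x\in\partial P$, then every vector of $U(x)$ points out of $P$ or along the polygon edge through $x$. Hence one midpoint points strictly into $P$ and the others point strictly out. So the leaves of $T$ are exactly its points on $\partial P$.

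\begin{lemma}\label{lem:nest}
Let $J$ be the arc of a branch at $p\in T$. If $x\ne p$ is reached from $p$ through this branch, then $U(x)\subset J$. In particular, the sets $U(x)$, $x\in T$, are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $z(t)$ walk from $p$ to $x$ along $T$ at unit speed. Let $J(t)$ be the arc of the branch that it is about to follow, and let $e(t)$ be the midpoint of $J(t)$. While the two sites and their anchors stay fixed, an endpoint $u=(z-a)/|z-a|$ of $J(t)$ has derivative
\[
\frac{e-\ip{e}{u}\,u}{|z-a|}.
\]
The angle $|J(t)|/2$ between $u$ and $e$ is strictly between $0$ and $\pi$, so $u$ rotates strictly toward $e$. Thus both endpoints of $J(t)$ move strictly inward. They are continuous when an anchor changes.

When the walk arrives at a point $z$, the arc of the branch leading back is the complement of the closure of the limit arc $J(t^-)$. Hence $U(z)$ lies in that closure, and the arcs of all other branches at $z$ lie in $J(t^-)$. It follows that, for all $t>0$, both $U(z(t))$ and the closure of $J(t)$ lie in $J$.
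\end{proof}

\begin{lemma}\label{lem:key}
For distinct $p,x\in T$ and any $u\in U(p)$, we have $F(x)>F(p)+\ip{u}{x-p}$.
\end{lemma}
\begin{proof}
Use the same walk. For $t>0$, the vector $u$ lies outside the closure of $J(t)$. Therefore
\[
\frac{d}{dt}\ip{u}{z(t)}=\ip{u}{e(t)}<\cos\frac{|J(t)|}{2}=\frac{d}{dt}F(z(t)).
\]
Integrating proves the lemma.
\end{proof}

\subsection{Replacing the polygon by Euclidean functions}

Let $x\in T\setminus\partial P$ and $u=u_s(x)\in U(x)$. The segment from $x$ in direction $u$ to the first point of $\partial P$ is a \emph{ray}, and that point is its \emph{head}. By Lemma~\ref{lem:nest}, a ray is determined by its direction. The ray directions form an open set, because the two branches next to $u$ at $x$ sweep out the directions on both sides of $u$.

The path $\pi(s,x)$ followed by the ray is a shortest path. By Observation~\ref{obs:extend}, the ray meets $T$ only at $x$. If two different rays met outside $T$, they would run along the same shortest path and one would pass through the origin of the other, which is impossible. So rays are disjoint except for common origins.

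\begin{lemma}\label{lem:order}
The cyclic order of the heads along $\partial P$ equals the cyclic order of the ray directions.
\end{lemma}
\begin{proof}
Attach any three rays to $T$. This gives a plane tree in $P$ that meets $\partial P$ only at leaves. The paths between the three heads meet at a point $x\in T$, and the heads have the same cyclic order as the directions in which the three paths leave $x$. Each path either is a ray from $x$ or begins with a branch at $x$. In the latter case, both its initial direction and the direction of its final ray lie in the arc of that branch, by Lemma~\ref{lem:nest}. The arcs at $x$ are disjoint from each other and from $U(x)$, so the two orders agree.
\end{proof}

Call a segment $\sigma$ of Lemma~\ref{lem:boundary} with label $(s,a,w)$ \emph{useful} if $a$ is not on the line through $\sigma$ and $a\notin C(s)$. This can be tested in constant time: either $a=s$, or $a$ is a vertex of $P$, whose farthest site is known from the partition. Number the useful segments $\sigma_1,\dots,\sigma_N$ along $\partial P$, with labels $(s_i,a_i,w_i)$. We call the indices \emph{items}. Let $U_i$ be the closure of the set of directions from $a_i$ to $\sigma_i$, an arc of positive length less than $\pi$. For every $x\in\mathbb{R}^2$, define
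\begin{equation}\label{eq:g}
g_i(x)=w_i+\max_{u\in U_i}\ip{u}{x-a_i}.
\end{equation}

\begin{lemma}\label{lem:items}
\begin{enumerate}
\item The arcs $U_1,\dots,U_N$ have disjoint interiors and appear in this cyclic order. They cover all ray directions, and their interiors consist of ray directions. If $s_i\ne s_j$, then $U_i\cap U_j=\emptyset$.
\item For $p\in T$ we have $g_i(p)\le F(p)$, with equality if and only if $U_i$ meets $U(p)$. In that case $p\in C(s_i)$, $p=a_i+\lambda u_{s_i}(p)$ with $\lambda>0$, $u_{s_i}(p)\in U_i$, and $F(p)=w_i+\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\in\sigma_i$. All of $\sigma_i$ is visible from $a_i$, so the open segment from $a_i$ to $y$ lies in the interior of $P$. Let $x$ be the first point of $C(s_i)$ on the closed segment. Since $a_i\notin C(s_i)$, we have $x\ne a_i$ and $x\in T$. Hence also $x\ne y$, and $y$ is the head of a ray from $x$. Thus for every interior direction $u$ of $U_i$ there is a point $x\in T\cap C(s_i)$ with
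\begin{equation}\label{eq:foot}
u=u_{s_i}(x),\qquad x=a_i+\lambda u\quad(\lambda>0),\qquad F(x)=w_i+\lambda.
\end{equation}
By compactness and continuity, the same holds for the endpoints of $U_i$.

Conversely, suppose that the head of a ray from $x$ lies in a segment $\sigma$ with label $(s,a,w)$. Then $a$ precedes $x$ on the shortest path from $s$ to the head, so $a\notin C(s)$ by Observation~\ref{obs:extend}. The ray arrives from the interior of $P$, so $a$ is not on the line through $\sigma$. Hence $\sigma$ is useful. The closed arcs $U_i$ therefore cover all but finitely many ray directions, and so they cover all of them.

Since a direction determines its ray, Lemma~\ref{lem:order} shows that the arcs have disjoint interiors and the stated order. If $u\in U_i\cap U_j$, then the two points given by~\eqref{eq:foot} coincide by Lemma~\ref{lem:nest}, and $s_i=s_j$ by Observation~\ref{obs:distinct}. This proves (1).

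For $u\in U_i$ and $x$ as in~\eqref{eq:foot}, we have $w_i+\ip{u}{p-a_i}=F(x)+\ip{u}{p-x}$. By Lemma~\ref{lem:key}, this is at most $F(p)$. Equality holds exactly when $p=x$, that is, when $u\in U(p)$. This proves (2).
\end{proof}

\subsection{The algorithm}

For $x\in T\setminus\partial P$, let $M(x)=\{i:g_i(x)=F(x)\}$. By Lemma~\ref{lem:items} and the openness of the set of ray directions, each $u\in U(x)$ is either interior to one arc $U_i$ or a common endpoint of two. The set $M(x)$ consists of these items, one or two for each farthest site.

Call $x$ a \emph{node} if $|M(x)|\ge3$. There are finitely many nodes, and they cut $T$ into \emph{pieces}. In the interior of a piece, $M$ is a fixed pair $\{i,j\}$ with $s_i\ne s_j$. The piece is a portion of the curve $w_i+|x-a_i|=w_j+|x-a_j|$. If there is no node, then $N=2$ and $T$ is a single piece between the two known leaves. Assume from now on that there is a node.

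We regard the items as the vertices of a convex $N$-gon $\Pi$, and we write $\Pi(x)$ for the polygon spanned by $M(x)$. Section~\ref{sec:euclid} proves the following lemma.

\begin{lemma}\label{lem:euclid}
Let $g_1,\dots,g_N$ be any functions of the form~\eqref{eq:g} whose closed arcs are pairwise disjoint and given in cyclic order. In $O(N)$ deterministic time one can compute a triangulation of $\Pi$ that contains the edge $ij$ whenever $g_i$ and $g_j$ are the only maximal functions at some point of the plane. The algorithm accesses the functions only through a fixed semialgebraic test on four of them.
\end{lemma}

Our arcs may share endpoints, so we shrink them symbolically. If $U_i$ has endpoints $\alpha$ and $\beta$, replace it by the arc between the directions of $\alpha+\varepsilon\beta$ and $\beta+\varepsilon\alpha$. The outcome of each test is constant for all sufficiently small $\varepsilon>0$. By quantifier elimination, that outcome is a fixed semialgebraic predicate of $O(1)$ input numbers, so it takes constant time to evaluate. Let $D$ be the resulting triangulation.

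\begin{lemma}\label{lem:dual}
Every triangle of $D$ lies in $\Pi(x)$ for exactly one node $x$, which can be computed from the triangle in constant time. The pieces joining two nodes correspond to the diagonals of $D$ whose two triangles have different nodes. The pieces ending at leaves correspond to the sides $ij$ of $\Pi$ with $s_i\ne s_j$.
\end{lemma}
\begin{proof}
We first show that the pair $\{i,j\}$ of a piece is an edge of $D$. At an interior point $p$ of the piece, $g_i$ and $g_j$ are the only maximal functions. Move through $p$ in direction $u_{s_i}(p)$. Then $g_i$ grows at rate $1$ and $g_j$ at a smaller rate, so $g_i-g_j$ changes sign. The perturbed functions converge uniformly near $p$. Hence, for small $\varepsilon$, the perturbed $g_i$ and $g_j$ are the only maximal functions at some nearby point, and Lemma~\ref{lem:euclid} applies.

Let $x$ be a node, and consider two cyclically consecutive items of $M(x)$. Either their arcs share an endpoint in $U(x)$, or their arcs contain the two ends of the arc of a branch at $x$. In the first case they have the same site and form a side of $\Pi$. In the second case they are the pair of the piece that starts along that branch. So all sides of $\Pi(x)$ are edges of $D$.

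Consider a piece with pair $\{i,j\}$ leaving $x$, an interior point $p$ of it, and the arc $J$ of the branch at $p$ that leads away from $x$. The ends of $J$ lie in $U_i$ and $U_j$, and every other $U_k$ lies inside $J$ or outside its closure. By Lemma~\ref{lem:nest}, the other items of $M(x)$ are outside.
\begin{itemize}
\item If the piece ends at a node $x'$, then the other items of $M(x')$ are inside $J$. So $ij$ is a diagonal with $\Pi(x)$ and $\Pi(x')$ on opposite sides.
\item If the piece ends at a leaf, then no $U_k$ lies inside $J$, because its interior directions would belong to rays starting on this piece. So $ij$ is a side of $\Pi$.
\end{itemize}
Thus the set of triangles covered by the polygons $\Pi(x)$ is closed under crossing diagonals of $D$. It therefore contains every triangle.

It remains to recover $x$ from three items $i,j,k\in M(x)$. Suppose first that $s_i=s_j$. Then $U_i$ and $U_j$ share an endpoint $u$, and $x$ lies on the half-line from $a_i$ in direction $u$. As $s_k\ne s_i$, we have $u\notin U_k$, so $g_i-g_k$ is strictly increasing on this half-line and $x$ is its only zero. If the three sites are distinct, the arcs are disjoint, and $x$ is the only point with $g_i=g_j=g_k$ by Lemma~\ref{lem:three} below. In both cases $x$ is found by solving $O(1)$ linear and quadratic equations. The two correspondences now follow from the above description of the sides of $\Pi(x)$.
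\end{proof}

The leaf belonging to a side $ij$ lies on the half-line from $a_i$ in the direction of the end of $U_i$ that faces $U_j$. It is the only zero of $g_i-g_j$ there. Hence one traversal of $D$ yields all nodes, leaves, and pieces of $T$ with their incidences. Since $N=O(n+m)$, we obtain our first result.

\begin{theorem}\label{thm:linear}
Given the geodesic convex hull of $m$ sites in a simple polygon with $n$ vertices, their geodesic farthest-point Voronoi diagram can be computed deterministically in $O(n+m)$ time and space. The same holds for sites given in order along the polygon boundary.
\end{theorem}

\section{Algorithm for Lemma~\ref{lem:euclid}}\label{sec:euclid}

This section makes no reference to $P$. The arcs $U_i$ are now pairwise disjoint.

\subsection{A triangulation for every set of items}

For two points $x$ and $x'$, the difference $g_i(x')-g_i(x)$ lies between $\ip{u}{x'-x}$ and $\ip{u'}{x'-x}$, where $u$ and $u'$ attain the maximum in~\eqref{eq:g} at $x$ and $x'$. Since $U_i$ is connected,
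\begin{equation}\label{eq:mean}
g_i(x')-g_i(x)=\ip{q_i}{x'-x}\qquad\text{for some } q_i\in U_i.
\end{equation}
The $q_i$ are distinct points of the unit circle, in the same cyclic order as the items.

\begin{lemma}\label{lem:three}
\begin{enumerate}
\item For distinct $i,j,k$, the map $(g_j-g_i,\,g_k-g_i)$ is a homeomorphism of the plane. In particular, there is exactly one point $v(i,j,k)$ with $g_i=g_j=g_k$.
\item The curve $g_i=g_j$ is mapped monotonically onto $\mathbb{R}$ by each $g_k-g_i$. Two such functions $g_k-g_i$ and $g_l-g_i$ increase in the same direction if and only if $k$ and $l$ are on the same side of the chord $ij$.
\item Suppose that the chords $ik$ and $jl$ cross. If $g_i=g_k\ge\max(g_j,g_l)$ at $x$ and $g_j=g_l\ge\max(g_i,g_k)$ at $x'$, then $x=x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $e=x'-x$ and use~\eqref{eq:mean}.

(1) The map changes by $(\ip{q_j-q_i}{e},\ip{q_k-q_i}{e})$. Three distinct points of a circle are not collinear, so by compactness this vector has length at least $c|e|$ for some fixed $c>0$. Hence the map is injective and has closed image. It is open by invariance of domain, so it is a homeomorphism onto the plane.

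(2) The first claim follows from (1). If $x\ne x'$ both lie on the curve, then $e$ is perpendicular to $q_j-q_i$. So the sign of $\ip{q_k-q_i}{e}$ is determined by the side of the chord on which $k$ lies.

(3) Both $\ip{q_j}{e}$ and $\ip{q_l}{e}$ are at least as large as both $\ip{q_i}{e}$ and $\ip{q_k}{e}$. If $e\ne0$, a line would weakly separate the two crossing chords $q_iq_k$ and $q_jq_l$, which is impossible.
\end{proof}

An item $l$ \emph{conflicts} with a triple $ijk$ of other items if $g_l>g_i$ at $v(i,j,k)$. If $g_l=g_i$ there, we take the diagonal of the quadrilateral on $i,j,k,l$ through its lowest-numbered vertex, and declare a conflict when $l$ is an end of that diagonal. This is the test mentioned in Lemma~\ref{lem:euclid}. For a set $A$ of items, let $D(A)$ be the set of triples of $A$ that conflict with no item of $A$.

\begin{lemma}\label{lem:tri}
If $|A|\ge3$, then $D(A)$ is a triangulation of the convex polygon spanned by $A$. It contains the edge $ij$ whenever $i$ and $j$ are the only maximal items of $A$ at some point.
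\end{lemma}
\begin{proof}
For each point at which at least three items of $A$ are maximal, call the polygon spanned by the maximal items a \emph{face}. By Lemma~\ref{lem:three}(1) and (3), different faces have no common triple and no crossing chords. So their interiors are disjoint.

By Lemma~\ref{lem:three}(2), the points at which $i$ and $j$ are both maximal form an interval of the curve $g_i=g_j$. The items on one side of $ij$ determine one end of this interval, and those on the other side determine the other end. If $ij$ is a side of the polygon, the interval is a half-line, and its end gives a face with side $ij$. If $ij$ is a side of a face and there are items on its other side, then the other end of the interval gives a face with side $ij$ on that other side. Hence the faces tile the polygon.

A conflict-free triple lies in a face. Within a face, the tie-breaking rule accepts exactly the triangles of the fan from the lowest-numbered vertex. This proves the first claim. For the second, an edge $kl$ of $D(A)$ crossing $ij$ would make $k$ maximal at the given point, by Lemma~\ref{lem:three}(3).
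\end{proof}

It remains to compute $D(A)$ in $O(|A|)$ time. We keep sets of items in cyclic order, and we store triangulations with their dual trees.

\subsection{Insertion, deletion, and merging}

The triangles of $D(A\cup\{x\})$ not incident to $x$ are precisely the triangles of $D(A)$ that do not conflict with $x$. So the conflicting triangles tile the polygon spanned by the neighbors of $x$. If there are any, they form a subtree of the dual tree that contains the triangle on the polygon side where $x$ is inserted. Given this side, we can insert $x$ in time proportional to its degree. We can also delete an item of constant degree in constant time.

Deleting $x$ destroys only edges incident to $x$. Consequently, \emph{a set that is independent in $D(A)$ is independent in $D(A')$ for every $A'\supseteq A$}, where independent means pairwise nonadjacent.

\begin{lemma}\label{lem:indep}
Let $I$ be independent in $D(A)$, with $|A\setminus I|\ge3$. Each triangle of $D(A\setminus I)$ conflicts with at most one item of $I$. Moreover, $D(A)$ can be obtained from $D(A\setminus I)$ in $O(|A|)$ time.
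\end{lemma}
\begin{proof}
The \emph{star} of an item is the union of its incident triangles. The stars of the items of $I$ have disjoint interiors, and deleting one item does not alter the other stars. So a triangle of $D(A\setminus I)$ that conflicts with $x\in I$ lies in the star of $x$. Also, each item has its final degree when it is inserted, and these degrees sum to $O(|A|)$.
\end{proof}

\begin{lemma}\label{lem:merge}
Given $D(A)$ and $D(B)$ for disjoint sets $A$ and $B$, and the cyclic order of $A\cup B$, we can compute $D(A\cup B)$ in $O(|A|+|B|)$ time.
\end{lemma}
\begin{proof}
Suppose that $|A|\ge|B|$ and that $|A|$ exceeds a constant. The average degree in $D(A)$ is less than $4$, so at least half of the items have degree at most $7$. Greedily choose among them an independent set $I$ with $|I|\ge|A|/16$. Delete $I$, merge $D(A\setminus I)$ and $D(B)$ recursively, and insert $I$ by Lemma~\ref{lem:indep}. The lemma applies because $I$ is independent in $D(A\cup B)$. The total size shrinks by a constant factor at each level.
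\end{proof}

\subsection{The recursion}

Let $k=\lfloor|A|/14\rfloor$. If $k<3$, use brute force. Otherwise split $A$ into $k$ \emph{blocks} of consecutive items, each of size between $14$ and $27$. For each block $X$, compute $D(X)$ and color its vertices properly with three colors. This yields an independent set $R_X$ of four items, none of which is first or last in $X$. Let $R$ be the union of the sets $R_X$, and let $B=A\setminus R$. Each item of $R_X$ lies directly between two items of $B\cap X$. We compute $D(B)$ recursively.

A triangle of $D(B)$ is a \emph{portal} if its vertices lie in three different blocks. Removing the portals splits the dual tree into \emph{regions}. Let $C$ be the set of items of $R$ that conflict with no portal.

\begin{lemma}\label{lem:portal}
The vertices of each region lie in two blocks, and $|C|\ge k$. Given $D(B)$, we can compute $C$ and $D(B\cup C)$ in $O(|A|)$ time.
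\end{lemma}
\begin{proof}
Call an edge or triangle \emph{mixed} if it meets more than one block. An edge with both ends in a block $X$ cuts off a part of the polygon whose vertices all lie in $X$. So the dual path between two mixed triangles crosses only mixed edges. Two non-portal triangles that share a mixed edge meet the same two blocks. Finally, a triangle inside $X$ is joined, through triangles inside $X$, to a mixed triangle with two vertices in $X$. Hence each region uses exactly two blocks, and has constant size.

Contract, one at a time, the polygon sides that join two items of the same block. Each contraction removes one non-portal triangle. In the end we have a triangulated $k$-gon whose triangles are the portals. So there are $k-2$ portals.

Suppose that $x\in R_X$ conflicts with a portal. The triangle on the side where $x$ would be inserted has two vertices in $X$, so it belongs to a region that uses $X$. The conflicting triangles form a subtree containing this triangle, so $x$ conflicts with a portal adjacent to that region. Their common edge is mixed, so this portal has a vertex in $X$. Charge $x$ to this portal.

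The set $R_X$ is independent in $D(B\cup R_X)$, because $X\subseteq B\cup R_X$. By Lemma~\ref{lem:indep}, a portal is charged at most once by each of its three blocks. Therefore $|C|\ge4k-3(k-2)\ge k$.

Whether $x$ belongs to $C$ is decided in constant time by examining its region and the adjacent portals. Inserting the items of $C$ destroys no portal. So each insertion involves only the items of two blocks and takes constant time.
\end{proof}

To finish, we compute $D(R\setminus C)$ recursively and merge it with $D(B\cup C)$ by Lemma~\ref{lem:merge}. The two recursive calls have total size $|A|-|C|\le\frac{27}{28}|A|$, and all other work takes $O(|A|)$ time. So the total time is linear, which proves Lemma~\ref{lem:euclid}.

\section{The output-sensitive algorithm}\label{sec:output}

We now assume nothing about the order of the sites. We will find a set of at most $h+2$ sites that has the same diagram as $S$.

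For sites $s\ne t$, let $y_{st}$ be the point where $\pi(s,t)$, extended straight beyond $t$, first meets $\partial P$. If $t\in\partial P$, let $y_{st}=t$. In either case $d(s,y_{st})>d(t,y_{st})$.

\begin{lemma}\label{lem:leaves}
Let $S'\subset S$ with $|S'|\ge2$, let $F'=\max_{s\in S'}d(s,\cdot)$, and let $q\in S\setminus S'$. If $d(q,\cdot)\le F'$ at all leaves of $\fvd(S')$, then $d(q,\cdot)<F'$ at all other points of $P$.
\end{lemma}
\begin{proof}
Suppose that $d(q,x)\ge F'(x)$ at some other point $x$. We claim that $d(q,\cdot)>F'$ somewhere on $\partial P$. If $x$ is an interior point, extend $\pi(q,x)$ to $\partial P$ and apply Observation~\ref{obs:extend} to $S'\cup\{q\}$. If $x\in\partial P$ and equality holds, then $x$ has a single farthest site $s$ in $S'$, and $d(q,\cdot)-d(s,\cdot)$ changes sign at $x$.

Take a maximal open portion $I$ of $\partial P$ on which $d(q,\cdot)>F'$. It contains no leaf of $\fvd(S')$, so a single site $s\in S'$ attains $F'$ on its closure. In the diagram of $S'\cup\{q\}$, the cell of $s$ contains both ends of $I$ but no point of $I$. As the cell meets $\partial P$ in a connected set, it contains $\partial P\setminus I$. Thus $s$ attains $F'$ on all of $\partial P$. This fails at $y_{ts}$ for any other $t\in S'$.
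\end{proof}

We use two more tools. First, in $O(n)$ time one can compute a simple polygon $P'\supseteq P$ with $O(r+1)$ vertices in which points of $P$ have the same shortest paths as in $P$~\cite[Theorem~1 and Observation~1]{Aich}. (For $r=0$, take a triangle.) Second, in $O(M\log M)$ deterministic time, any $M$ points can be partitioned into $O(\sqrt M)$ classes of size $O(\sqrt M)$, each enclosed in a possibly degenerate triangle, so that every line crosses $O(M^{1/4})$ of the triangles~\cite{Mat}.

\begin{lemma}\label{lem:query}
Let $H\ge r+2$ and $H^{16}\le m$. Given $P'$, we can preprocess $S$ in $O(m\log H)$ time so that a farthest site of any query point in $P$ can be found in $O(m/H^2)$ time.
\end{lemma}
\begin{proof}
Split $S$ arbitrarily into groups of size $\Theta(H^{16})$, and partition each group as above. For each class, build its Euclidean farthest-point diagram with a point location structure. There are $O(m/H^8)$ classes, and the classes crossed by any one line contain $O(m/H^4)$ sites in total.

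Given a query point $y$, compute its shortest path map in $P'$ and the $O(H)$ lines supporting the edges of the map. A class whose triangle is crossed by none of these lines lies in one region of the map. Its farthest site from $y$ is then its Euclidean farthest site from the anchor of that region. Testing and handling such a class takes $O(H)$ time. The remaining classes contain $O(m/H^3)$ sites, and we compute the distance to each of them in $O(H)$ time.
\end{proof}

The algorithm works in rounds, with a guess $H$ that starts at $r+2$ and is squared after each failed round. If $H^{16}>m$, we run Wang's algorithm~\cite{Wang} on $S$ and stop. This takes $O(n+m\log m)=O(n+m\log H)$ time.

Otherwise we build the structure of Lemma~\ref{lem:query} and initialize $S'$ with any two sites. For each pair $s,t\in S'$ not yet processed, we find the two ends of $B(s,t)$, query both, and add the returned sites to $S'$. The round fails as soon as $|S'|>H+2$. Every added site has a nonempty cell, so a round with $H\ge h$ does not fail.

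Suppose that all pairs have been processed. Every leaf of $\fvd(S')$ has been queried, so $F'=F$ at these leaves. By Lemma~\ref{lem:leaves}, $\fvd(S')=\fvd(S)$. We compute this diagram in $O(n+h\log h)$ time by~\cite{Wang}.

To find the ends of $B(s,t)$, we compute the shortest path maps of $s$ and $t$ in $P'$. We obtain $y_{st}$ and $y_{ts}$ by ray shooting in $P$, which takes $O(\log n)$ time after $O(n)$ preprocessing~\cite{HS95}. On each of the two boundary chains between these points, $d(s,\cdot)-d(t,\cdot)$ changes sign exactly once. Binary search finds the polygon edge on which this happens in $O(H\log n)$ time. Cutting that edge by the two maps gives the exact point in $O(H^2)$ time.

A round processes $O(H^2)$ pairs, so it takes $O(m\log H+H^3\log n+H^4)$ time. As $H^{16}\le m$, the last two terms sum to $O(n+m)$ over all rounds. The last guess is at most $\max(r+2,h^2)$, so the first terms sum to $O(m\log(r+h))$.

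\begin{theorem}\label{thm:output}
The geodesic farthest-point Voronoi diagram of $m$ sites in a simple polygon with $n$ vertices, $r$ of them reflex, can be computed deterministically in $O(n+m\log(r+h))$ time and $O(n+m)$ space, where $h$ is the number of nonempty cells.
\end{theorem}

\section{The lower bound}\label{sec:lower}

We use algebraic computation trees with square roots~\cite{BenOr}. The leaf reached by an input determines which sites have nonempty cells. An algorithm is required to be correct only when the sites lie in $P$ and are in general position.

Fix a polygon $P$, a set $S_0$ of sites, and an analytic curve $\gamma$ in $P$ that can be evaluated with $O(1)$ operations. Let $F_0=\max_{s\in S_0}d(s,\cdot)$. A parameter $t$ is \emph{safe} if $d(\gamma(t),\cdot)<F_0$ everywhere in $P$, and \emph{unsafe} if $d(\gamma(t),\cdot)>F_0$ somewhere. We consider the inputs $S_0\cup\{\gamma(t_1),\dots,\gamma(t_\mu)\}$.

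\begin{lemma}\label{lem:count}
Suppose that there are $K$ open intervals of safe parameters, any two of which are separated by an open interval of unsafe parameters. Suppose also that the inputs in general position are dense. If a correct algorithm takes at most $\tau$ steps whenever only sites of $S_0$ have nonempty cells, then $\tau+\mu=\Omega(\mu\log K)$.
\end{lemma}
\begin{proof}
View the algorithm as a tree with input $(t_1,\dots,t_\mu)$, and precede every division and square root by a sign test. Consider the $K^\mu$ boxes that are products of safe intervals. The general-position inputs in these boxes follow $2^{O(\tau+\mu)}$ paths, each reporting no cell outside $S_0$. Every path defines a semialgebraic set, so each box contains a ball that follows one of these paths.

Fix such a ball and its path. Replace by $0$ every value that the path finds to be zero, and let $V$ be the open set of parameter vectors satisfying the remaining strict tests. Let $V_0$ be the component of $V$ containing the ball. By induction along the path, all computed values are analytic on $V_0$, and those that vanish on the ball vanish throughout $V_0$. So all of $V_0$ follows the path.

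If $V_0$ met a second box, it would contain an open set of inputs with some $t_j$ unsafe. One of these inputs is in general position and would be answered incorrectly. So different boxes give different pairs of a path and a component. By Ben-Or's bound~\cite{BenOr}, each $V$ has $2^{O(\tau+\mu)}$ components. Hence $K^\mu\le2^{O(\tau+\mu)}$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $0\le r\le n-3$ and $2\le h\le m$. Every correct algorithm needs $\Omega(n+m\log(r+h))$ steps on some input with at most $n$ vertices, at most $r$ reflex vertices, $m$ sites, and at most $h$ nonempty cells.
\end{theorem}
\begin{proof}
Reading the input takes $\Omega(n+m)$ steps. It remains to prove $\Omega(m\log h)$ for large $h$ and $\Omega(m\log r)$ for large $r$ and $m\ge3$. In both constructions below, general position is dense. Indeed, when the other parameters are fixed, a degeneracy involving $\gamma(t_j)$ occurs for only finitely many $t_j$, unless some point is equidistant from a whole subarc of $\gamma$. The only such point is the center of the circle in the first construction, and its farthest sites are in $S_0$.

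\paragraph{The term $m\log h$.}
Let $P$ be a triangle containing the disk of radius $2$ about the origin. Let $S_0$ be the vertices of a regular $k$-gon inscribed in the unit circle, where $k=\min(h,\lfloor m/2\rfloor)$. Let $\gamma$ be a rational parametrization of a half-circle of radius $\rho<1$ about the origin.

For $s\in S_0$, the point $\rho s$ is interior to the convex hull of $S_0$, so it is safe. If $e$ is a unit vector halfway between two consecutive sites, then $F_0(-2e)<3$. So for $\rho$ close to $1$, the point $\rho e$ is unsafe. These conditions are open, so we may perturb $S_0$ into general position. Lemma~\ref{lem:count} applies with $K=\Theta(k)$ and $\mu\ge m/2$.

\paragraph{The term $m\log r$.}
We build a reflex chain so that a geodesic circle crosses a parabola $\Theta(r)$ times. Let $\gamma(t)=(t,t^2)$, and choose $-1=\theta_0<\theta_1<\dots<\theta_K=-1+\eta$, where $K=\Theta(r)$ and $\eta>0$ is small. Let $E(t)$ and $\rho(t)$ be the center and radius of curvature of $\gamma$, and let $u(t)$ be the unit vector from $E(t)$ to $\gamma(t)$. The radius is strictly decreasing, and $E'(t)=-\rho'(t)u(t)$. So $E$ is a strictly convex arc with tangent $u(t)$, and its length between $t<t'$ is $\rho(t)-\rho(t')$.

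Replace the arc of $E$ between $\theta_{i-1}$ and $\theta_i$ by a convex path of three edges with the same length and the same end tangents. Such a path is obtained by cutting a corner off the two tangent segments, since these are together longer than the arc and the chord is shorter. Extend the first edge of the resulting chain backward to infinity. Prolong the last edge slightly, and then keep turning the same way onto a half-line at angle $3\pi/4$ to $u(\theta_0)$. This curve bounds a convex region $W$. Let $P$ be a large square with $W$ removed. It has $2K+1$ reflex vertices and $O(1)$ others. Each $E(\theta_i)$ is interior to an edge of $P$ whose extension passes through $\gamma(\theta_i)$.

Put $y=E(\theta_0)$ and $\rho_0=\rho(\theta_0)$. The path $\pi(y,\gamma(\theta_i))$ follows the chain to $E(\theta_i)$ and then continues straight, so it has length $\rho_0$. Now let $0<i<K$, and consider the edge containing $E(\theta_i)$. Its two ends lie on the normal of $\gamma$ at $\theta_i$, on opposite sides of the center of curvature.
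\begin{itemize}
\item For $t$ slightly larger than $\theta_i$, the anchor of $\gamma(t)$ in $\pi(y,\gamma(t))$ is the end nearer to $\gamma$. Its distance to $\gamma(t)$ has a strict local minimum at $\theta_i$, so $d(y,\gamma(t))>\rho_0$.
\item For $t$ slightly smaller than $\theta_i$, the anchor is the other end. Its distance to $\gamma(t)$ has a strict local maximum at $\theta_i$, so $d(y,\gamma(t))<\rho_0$.
\end{itemize}

Let $S_0=\{s,s'\}$, where $s'=\gamma(\theta_K)$ and $s$ is obtained by rotating $\gamma(\theta_0)$ about $y$ through the angle $\eta$, away from $W$. Every reflex vertex lies on $\pi(y,s')$ and none lies on the segment $\pi(y,s)$, so none is equidistant from $s$ and $s'$. We choose the square so that no other vertex is equidistant from them either. Both sites are at distance $\rho_0$ from $y$. So $y$ is a leaf of $\fvd(S_0)$, and the parameters just after $\theta_i$ are unsafe.

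The circular arc from $s$ to $\gamma(\theta_0)$, followed by $\gamma$, is a smooth convex curve that turns by $O(\eta)$. Hence, for $\theta_0<t<\theta_K$, the point $\gamma(t)$ lies in the open half-disk with diameter $ss'$ on the side facing away from $W$. The part of $P$ on that side of the line $ss'$ is convex. So the second leaf $y'$ of $\fvd(S_0)$ is the point where the Euclidean bisector of $s$ and $s'$ meets the square on that side. The disk centered at $y'$ through $s$ and $s'$ contains the half-disk, and therefore $d(y',\gamma(t))<F_0(y')$.

By Lemma~\ref{lem:leaves}, there is an open interval of safe parameters just before each $\theta_i$, $0<i<K$. Lemma~\ref{lem:count} applies with $K-1$ intervals and $\mu=m-2$, and the hard inputs have only two nonempty cells.
\end{proof}

\end{document}
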